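\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\HH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\mC}{\mathbf C}
\newcommand{\mZ}{\mathbf Z}
\newcommand{\mM}{\mathbf M}
\newcommand{\mL}{\mathbf L}
\newcommand{\Po}{\mathbf P}
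\newcommand{\bG}{\overline G}
\newcommand{\bV}{\overline V}
\newcommand{\bd}{\bar d}
\newcommand{\bi}{\bar\iota}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pis}{\pi_{\ast}}
\newcommand{\wPh}{\widetilde\Phi}
\newcommand{\llrr}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\csk}{csk}
\DeclareMathOperator{\sk}{sk}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\ho}{ho}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}
\title[Operations as preimages of Andr\'e-Quillen obstructions]
{Higher homotopy operations as preimages of Andr\'e-Quillen obstructions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 55Q35; secondary: 55S35, 55N99}
\keywords{Higher homotopy operations, Andr\'e-Quillen cohomology, $\Pi$-algebra, indeterminacy}

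\begin{abstract}
Blanc, Johnson, and Turner showed that certain minimal values of the higher homotopy operations obstructing the realization of a $\Pi$-algebra $\Lambda$ map to the Andr\'e-Quillen obstructions $\beta_n\in H^{n+2}(\Lambda;\Omega^n\Lambda)$. They also gave a partial converse, involving $\beta_{n+1}$. Here we
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item compute all the values of these operations;
\item prove a converse with no shift of index, and show that the change of attaching map it involves is needed;
\item show that, if the partial realization is held fixed only through dimension $m\le n$, the operation is the full preimage of the corresponding set of obstruction classes; and
\item prove that this operation is empty or a coset when $2m>n$, and need not be either whenever $2m\le n$.
\end{enumerate}
\end{abstract}
\maketitle

\setcounter{section}{0}
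\section*{Introduction}

A higher homotopy operation is a set of homotopy classes, one for each coherent choice of the homotopies used to define it. Finding one value is often feasible. To know whether the operation vanishes, however, one must control all of them, and beyond the secondary case they rarely have a simple description. This paper gives such a description for the operations which arise in realizing a $\Pi$-algebra.

\begin{mysubsection}{The comparison problem}
Let $\Lambda$ be a $\Pi$-algebra and $\eps:G\to\Lambda$ a free simplicial resolution with a CW basis. If $G=\pis V$ for a simplicial space $V$, then the geometric realization of $V$ has homotopy $\Pi$-algebra $\Lambda$. Suppose $V$ has been built through simplicial dimension $n+1$, where $n\ge1$. One then has a class $\beta_n\in H^{n+2}(\Lambda;\Omega^n\Lambda)$ (see \cite{DKS2,Bl2,BDG}). One also has a higher homotopy operation in the spirit of \cite{Bl1},
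$$
\llrr V~\subseteq~\bigoplus_{i=0}^{n+1}\,[\Sigma^n\bV_{n+2},V_0]~,
$$
which contains zero exactly when $V$ extends to dimension $n+2$. Here $\bV_{n+2}$ is the wedge of spheres corresponding to the basis of $G$ in that dimension.

This operation was introduced by Blanc, Johnson, and Turner in \cite{BJT2}, where it is written $\llrr{\Psi^{n+2}_0}$. Their main theorem says that a \emph{correspondence homomorphism} takes certain special values, called \emph{minimal}, to $\beta_n$. In the other direction, they obtain a vanishing operation from the vanishing of the next class $\beta_{n+1}$. The other values are not evaluated there.
\end{mysubsection}

\begin{mysubsection}{Main results}
On the cochain level, the correspondence homomorphism is
$$
\Phi(f_0,\dots,f_{n+1})~=~\sum_i(-1)^i\,\eps(f_i)~\in~C^{n+2}(G;\Omega^n\Lambda)~,
$$
where the signs record a choice of orientations. When $\Phi(f)$ is a cocycle, we write $\wPh(f)$ for its class. We first determine the whole operation:

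\begin{thma}
There is a cocycle $b(V)$ representing $\beta_n$ such that $\llrr V=\Phi^{-1}(b(V))$. In particular, every value maps to $\beta_n$, and $\llrr V$ vanishes if and only if $b(V)=0$.
\end{thma}
\noindent[See Theorems \ref{tvalues} and \ref{tconverse}].

\begin{thmb}
As the last attaching map of $V$ varies, $b(V)$ runs through all the cocycles representing $\beta_n$. Thus $\beta_n=0$ if and only if $\llrr V$ vanishes for some choice of this map. On the other hand, for $\Lambda=\pis(\mathbb RP^2\vee S^2\vee S^2)$, every $G$, and every $n\ge1$, there is a $V$ with $\beta_n=0$ and $0\notin\llrr V$.
\end{thmb}
\noindent[See Theorem \ref{tconverse} and Proposition \ref{pcounter}].
\medskip

The definition of $\llrr V$ holds all of $V$ fixed. The full indeterminacy appears only when the earlier choices also vary. For a realization $Y$ of $G$ through dimension $m$, with $1\le m\le n$, let $\llrr Y_n$ be the operation in which only $Y$ is held fixed (Definition \ref{drel}). Let $\B_n(Y)$ be the set of classes $\beta_n$ of all $(n-1)$-semi-Postnikov sections for $\Lambda$ which lie over the Postnikov section determined by $Y$.

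\begin{thmc}
$\llrr Y_n=\wPh^{-1}(\B_n(Y))$.
\end{thmc}
\noindent[See Theorem \ref{trel}].
\medskip

If $Y$ is the $n$-truncation of $V$, this reads $\llrr Y_n=\wPh^{-1}(\beta_n)$. For $m=1$ it says that the operation attached to any one resolution yields exactly the obstruction classes met on all branches of the cohomological theory. Between these extremes we find a sharp threshold:

\begin{thmd}
If $2m>n$, then $\llrr Y_n$ is empty or a coset of a subgroup, and this subgroup depends only on the $(n+1-m)$-truncation of $Y$. For all $m\ge1$ and $n\ge2m$ there are a space $X$ and a choice of $G$ and $Y$ for $\Lambda=\pis X$ such that $\llrr Y_n$ is neither empty nor a coset.
\end{thmd}
\noindent[See Theorems \ref{tcoset} and \ref{tcup}].
\medskip

In these examples $\B_n(Y)$ is computed exactly: it is the set of cup products of a class of degree $n-m+1$ with one of degree $m+1$, in the rational cohomology of an arbitrary group.
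\end{mysubsection}

\begin{mysubsection}{Earlier work}
Operations are compared with the Dwyer-Kan-Smith rectification classes in \cite{BJT1}, and those classes with the $\beta_n$ in \cite{BB}. For modules over a differential graded algebra, see \cite{GH}. Our concern is with the sets of values themselves.

Several of the ideas we use are not new. Spanier \cite{Sp} described higher operations as obstructions over a simplex, and matching objects are used to construct them in \cite{BJT3}. The obstruction cocycle of a CW realization, and the idea of correcting it by changing an attaching map, go back to \cite[\S4]{Bl2}.

The range $2m>n$ is familiar from the obstruction theories of Bousfield \cite{Bo1} and Muro \cite{M}. The result closest to the first half of Theorem D is due to Balderrama and Pstr\c{a}gowski \cite{BP}, who show that in this range the Postnikov truncations of a Malcev theory, and of its category of models, are linear extensions. That half should be seen as the counterpart of their theorem for operations. Our proof of it is direct, but like theirs it relies on change of enrichment and on the vanishing of Whitehead products.
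\end{mysubsection}

\begin{mysubsection}{Notation and conventions}
As in \cite[\S1.7]{BJT2}, $\M$ is a pointed, cofibrantly generated, right proper simplicial model category with a set $\A$ of homotopy cogroup objects. Simplicial objects in $\M$ have the resolution model structure of \cite{DKS1,Bo2}. We omit $\A$ from the notation for homotopy groups and $\Pi$-algebras. The main case is that of pointed connected spaces, with $\A=\{S^1\}$.

Mapping spaces, limits, and colimits in $\M$ are derived. Diagrams are homotopy coherent, and we replace them by strict Reedy fibrant ones when convenient. A \emph{restricted} simplicial object has faces but no degeneracies. We write $\tau_k$, $\mL_k$, $\mM_k$, $\mC_k$, and $\mZ_k$ for truncation, latching object, matching object, Moore chains, and Moore cycles, and $\Po^k$ for the Postnikov section of a space. Numbered references to \cite{BJT2} are to the arXiv version.
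\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{cres} collects the background. Section \ref{cmatch} computes the homotopy groups of a matching object, and Section \ref{cval} deduces the values of the operation. Theorems B and C are proved in Section \ref{caq}. The two halves of Theorem D occupy Sections \ref{cind} and \ref{ccup}.
\end{mysubsection}

\section{Resolutions and their realizations}\label{cres}

We begin by fixing the algebraic setting and recalling the classes $\beta_n$.

\begin{mysubsection}{$\Pi$-algebras}
Let $\PP$ be the full subcategory of the $\infty$-category of $\M$ on the coproducts of objects $\Sigma^tA$ ($A\in\A$, $t\ge0$). As in \cite{BJT2}, we assume that $\pis$ takes such a coproduct to the free $\Pi$-algebra on its summands. For spheres this holds by compactness. Then $\ho\PP$ is the category of free $\Pi$-algebras, and a $\Pi$-algebra $\Lambda$ has a value $\Lambda\{P\}=\Hom(\pis P,\Lambda)$ at each $P\in\PP$. These values are groups. Elements, surjections, and exact sequences are understood valuewise.

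Put $\Omega^n\Lambda\{P\}=\Lambda\{\Sigma^nP\}$ and $\Lambda^{S^n}\{P\}=\Lambda\{S^n_+\wedge P\}$. For $n\ge1$, the projection $\Lambda^{S^n}\to\Lambda$ is an abelian group object over $\Lambda$, with kernel $\Omega^n\Lambda$ and zero section $\sigma$. This is the module structure on $\Omega^n\Lambda$ (see \cite[Remark 1.6]{BJT2}).
\end{mysubsection}

\begin{mysubsection}{Cochains}\label{scochains}
Fix a CW resolution $\eps:G\to\Lambda$. Thus $G_k=\mL_kG\amalg\bG_k$, where $\bG_k=\pis\bV_k$ with $\bV_k\in\PP$. On $\bG_k$ the faces $d_i$ vanish for $i>0$, and $d_0$ is an element $\bd_k\in\mZ_{k-1}G\{\bV_k\}$.

A \emph{derivation} on a $\Pi$-algebra $\eps:H\to\Lambda$ is a function $u:H\to\Omega^n\Lambda$ such that $a\mapsto u(a)\cdot\sigma\eps(a)$ is a map of $\Pi$-algebras $H\to\Lambda^{S^n}$. The cosimplicial abelian group $\Der(G)$ of derivations computes $H^*(\Lambda;\Omega^n\Lambda)$. The same is true for any other free simplicial resolution.

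As a cochain complex, $\Der(G)$ is the sum of its normalized subcomplex $C^*=C^*(G;\Omega^n\Lambda)$ and the acyclic subcomplex $\sum_{i>0}\Image d_i^*$. Restriction to the $\bG_k$ kills the second summand, and identifies $C^k$ with $\Omega^n\Lambda\{\bV_k\}$. So any cocycle restricts to a normalized cocycle in the same class. The coboundary of $u\in C^k$ is $\delta u=u(\bd_{k+1})$.
\end{mysubsection}

\begin{defn}
A $q$-truncated restricted simplicial group $A$, augmented to $A_{-1}$, is \emph{acyclic over} $A_{-1}$ if the maps
$$
A_0\to A_{-1},\qquad A_1\to A_0\times_{A_{-1}}A_0,\qquad A_k\to\mM_kA\quad(2\le k\le q)
$$
are onto. A truncated restricted simplicial object $W$ in $\M$ is \emph{acyclic} if $\pis W$ is equipped with an augmentation making it acyclic over $\Lambda$.

A \emph{realization} of $\tau_qG$ is a $q$-truncated simplicial object $V$ in $\PP$ with an isomorphism $\pis V\cong\tau_qG$. A \emph{restricted realization} is defined in the same way, without degeneracies. Equivalences of realizations must respect these isomorphisms.
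\end{defn}

For a simplicial group and $q\ge1$, acyclicity means that $\pi_0=A_{-1}$ and $\pi_k=0$ for $0<k<q$. In particular, realizations are acyclic.

\begin{mysubsection}{Attaching classes}\label{sattach}
A simplicial object $W$ has fibration sequences $\mZ_kW\to\mC_kW\to\mZ_{k-1}W$, and $\pis\mC_kW\cong\mC_k\pis W$ (see \cite[Lemma 2.7]{St} and \cite[\S1.7]{BJT2}). Thus in any realization the summand $\bV_k$ of $V_k$ can be made to factor through $\mC_kV$, so that $V$ is a CW object in the sense of \cite{BJT2}.

To extend a $(k-1)$-truncated simplicial object by one dimension is to factor the map from $\mL_k$ to $\mM_k$ (cf.\ \cite[\S A.2.9]{L}). So the extensions of a realization $V$ of $\tau_{k-1}G$ to a realization of $\tau_kG$ are given by the \emph{attaching classes}: the elements of $[\bV_k,\mM_kV]$ with faces $(\bd_k,0,\dots,0)$. An extension of a restricted object $W$ by an object $P$, in any $\infty$-category, is simply a point of $\mM_k\map(P,W)$.
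\end{mysubsection}

\begin{mysubsection}{The classes $\beta_n$}\label{sbeta}
We abbreviate ``$(n-1)$-semi-Postnikov section for $\Lambda$'' to \emph{$(n-1)$-stage}. This is a simplicial object $X$ with an isomorphism $\pi_0\pis X\cong\Lambda$, such that $X\to\csk_nX$ is a weak equivalence and $\pi_k\pis X=0$ for $k\ne0,n+1$. The connecting maps of the fibration sequences above identify $\pi_{n+1}\pis X$ with $\Omega^n\Lambda$, and $\beta_n(X)$ is the $k$-invariant of the simplicial $\Pi$-algebra $\pis X$ (see \cite[\S4.4]{BJT2}).

We use the standard description of a $k$-invariant \cite[\S2.15]{BJT2}. Let $G'$ be a free simplicial resolution of $\Lambda$, and $g:\tau_{n+1}G'\to\tau_{n+1}\pis X$ a simplicial map over $\Lambda$. Then $\beta_n(X)$ is represented by the cocycle $c\in\Der(G'_{n+2})$ which takes a simplex to the homotopy class of the image of its boundary. On a Moore chain $a$, this is $c(a)=[g(d_0a)]$.
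\end{mysubsection}

\section{Homotopy groups of matching objects}\label{cmatch}

The matching object $\mM_{n+1}$ is a kind of space of sections over an $n$-sphere. In this section we show that for an acyclic object, the obstruction theory on this sphere has only two non-zero terms. Throughout, $n\ge1$.

\begin{mysubsection}{The complex of faces}
Let $A$ be an $(n+1)$-truncated restricted simplicial object. For $\vp\subseteq[n+1]=\{0,\dots,n+1\}$ put $A_\vp=A_{n+1-|\vp|}$. We regard this as the value of $A$ on the face obtained by deleting the vertices in $\vp$, so an inclusion $\psi\subseteq\vp$ gives a map $d:A_\psi\to A_\vp$. For an augmented abelian group $A$, define a cochain complex by
$$
D^k(A)=\bigoplus_{|\vp|=k+1}A_\vp\quad(-1\le k\le n+1),\qquad
(\partial a)_\vp=\sum_j(-1)^j\,d(a_{\vp\setminus i_j}),
$$
where $\vp=\{i_0<i_1<\dotsb\}$. The summands of $D^n$ are indexed by $\vp_i=[n+1]\setminus\{i\}$. We denote the last differential by $\Phi$; it is given by $\Phi(f_0,\dots,f_{n+1})=\sum(-1)^i\eps(f_i)$.
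\end{mysubsection}

\begin{lemma}\label{lexact}
If $A$ is acyclic, then $D^*(A)$ is exact in degrees $0,\dots,n+1$.
\end{lemma}

\begin{proof}
Index the values of $A$ by the sets $S=[n+1]\setminus\vp$ of remaining vertices, writing $A(S)$. List these sets as $S_1=\emptyset,S_2,\dots$ in order of size. Let $A^j(S)$ be the limit of the $A(S_i)$ with $i\le j$ and $S_i\subseteq S$. Then $A^0=0$, and the last $A^j$ is $A$.

The map $A^j(S)\to A^{j-1}(S)$ is an isomorphism unless $S_j\subseteq S$. In that case it is a base change of the surjection $A(S_j)\to\lim_{S'\subsetneq S_j}A(S')$, whose kernel we call $K_j$. So $D^*(A^j)\to D^*(A^{j-1})$ is onto. Its kernel is the augmented cochain complex of the simplex on $[n+1]\setminus S_j$, with coefficients in $K_j$. This is exact unless $S_j=[n+1]$, when it is concentrated in degree $-1$.
\end{proof}

\begin{defn}
An $(n+1)$-truncated restricted simplicial pointed space $U$ is \emph{admissible} if it is a group object in the homotopy category of such diagrams, and each $\pi_tU$ ($t\ge0$) is acyclic over some group $\lambda_t$. Necessarily $\lambda_t$ is the coequalizer of $d_0,d_1:\pi_tU_1\to\pi_tU_0$.
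\end{defn}

The main example is $U=\map(P,W)$, with $P\in\PP$ and $W$ acyclic. Here $\lambda_t=\Omega^t\Lambda\{P\}$.

\begin{mysubsection}{The skeletal tower}\label{stower}
Let $\Delta^\vp$ be the simplex with vertex set $\vp$. For $0\le k\le n$, let $M^k$ be the space of families of maps $x_\vp:\Delta^\vp\to U_\vp$ $(1\le|\vp|\le k+1)$ such that $x_\vp$ restricts to $d\circ x_\psi$ on each face $\Delta^\psi$. Then $M:=M^n$ is the usual model for the homotopy limit $\mM_{n+1}U$. The matching map $U_{n+1}\to M$ sends a point to the family of constant maps at its faces.

There are fibration sequences
$$
F^k~\to~M^k~\to~M^{k-1},\qquad F^k=\prod_{|\vp|=k+1}\Omega^kU_\vp~,
$$
with $M^0=F^0$ and $\pi_jF^k=D^k(\pi_{k+j}U)$. If $U$ is admissible, their long exact sequences consist of groups and homomorphisms down to $\pi_0$, and the fundamental groups are abelian. For $k<n$, the homotopy addition theorem gives the two usual rules of obstruction theory:
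\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item The composite $\pi_{j+1}F^k\to\pi_{j+1}M^k\to\pi_jF^{k+1}$ is $\pm\partial$.
\item If $j+k\ge1$ and the image of $y\in\pi_jF^k$ in $\pi_jM^k$ lifts to $\pi_jM^{k+1}$, then $\partial y=0$.
\end{enumerate}
Let $\iota:D^n(\pi_nU)=\pi_0F^n\to\pi_0M$ be the map induced by the inclusion of the last fiber.
\end{mysubsection}

\begin{prop}\label{pmatch}
If $U$ is admissible, then $\iota$ factors as $\bi\circ\Phi$, and there is an exact sequence of groups
$$
1~\to~\lambda_n~\xrightarrow{\ \bi\ }~\pi_0\mM_{n+1}U~\to~\mM_{n+1}\pi_0U~\to~1~.
$$
\end{prop}

\begin{proof}
\textbf{Step I.} We claim that for $j\ge0$ and $1\le l\le n$, a class $x\in\pi_jM^l$ which is trivial in $M^0$ comes from $\pi_jF^l$.

Suppose $x$ is trivial in $M^{k-1}$, where $1\le k<l$. Its image in $\pi_jM^k$ then comes from some $y\in\pi_jF^k$, and $\partial y=0$ by (ii). By Lemma \ref{lexact}, $y$ is a coboundary. By (i) it lies in the image of the connecting map, so $x$ is trivial in $M^k$. By induction $x$ is trivial in $M^{l-1}$, which proves the claim.

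\textbf{Step II.} Taking $j=0$ and $l=n$, we see that $\Image\iota$ is the kernel of $\pi_0M\to\mM_{n+1}\pi_0U\subseteq\pi_0M^0$. This map is onto, since $\pi_0U_{n+1}\to\mM_{n+1}\pi_0U$ is onto and factors through it.

\textbf{Step III.} The kernel of $\iota$ is the image of the connecting map $o:\pi_1M^{n-1}\to\pi_0F^n$. By (i) this contains $\Image\partial$, with equality if $n=1$.

Let $n\ge2$ and $x\in\pi_1M^{n-1}$. By (ii), the image of $x$ in $\pi_1M^0$ is a cocycle, so by Lemma \ref{lexact} it comes from $D^{-1}(\pi_1U)=\pi_1U_{n+1}$. Classes coming from $U_{n+1}$ lift to $M$, and so are killed by $o$. We may therefore assume that $x$ is trivial in $M^0$, without changing $o(x)$. By Step I it then comes from $\pi_1F^{n-1}$, and $o(x)\in\Image\partial$ by (i).

Thus $\Ker\iota=\Image\partial$. By Lemma \ref{lexact} this equals $\Ker\Phi$, and $\Phi$ is onto $\lambda_n$.
\end{proof}

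\begin{defn}\label{domega}
For $z\in\mZ_{n+1}\pi_0U$, let $\omega(z)\in\lambda_n$ be the element whose image under $\bi$ is the image of $z$ under the matching map.
\end{defn}

Since $\iota$ and $\Phi$ are natural, $\bi$ and $\omega$ are natural for all pointed maps of admissible objects, whether or not these preserve the multiplication. Moreover, $\bi$ depends only on $\tau_nU$. In particular, an acyclic $W$ in $\M$ has a natural exact sequence
$$
1\to\Omega^n\Lambda\xrightarrow{\ \bi\ }\pis\mM_{n+1}W\to\mM_{n+1}\pis W\to1
$$
and a natural map $\omega_W:\mZ_{n+1}\pis W\to\Omega^n\Lambda$. The sequence is compatible with the module structure on $\Omega^n\Lambda$, in the following sense:

\begin{lemma}\label{ltorsor}
Let $f,f':H\to\pis\mM_{n+1}W$ be maps of $\Pi$-algebras with the same projection to $\mM_{n+1}\pis W$. Then the function $u$ defined by $f'(a)=\bi(u(a))\cdot f(a)$ is a derivation.
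\end{lemma}

\begin{proof}
Let $U=\map(P,W)$ and $E=\pis\mM_{n+1}W$. Let $e:M\to U_0$ be evaluation at the barycenter of $\Delta^{\vp_0}$. Pinching off an $n$-sphere at this point defines a map $U_0^{S^n}\times_{U_0}M\to M$, natural in $P$. On constant spheres it is homotopic to the identity of $M$. On $\Omega^nU_0$ it is the inclusion of the factor of $F^n$ indexed by $\vp_0$.

Since $U_0^{S^n}\to U_0$ has a section, applying $\pi_0$ gives a map of $\Pi$-algebras
$$
(\pis W_0)^{S^n}\times_{\pis W_0}E~\to~E~.
$$
Being a homomorphism, it sends $(g\cdot\sigma e(x),x)$ to $\bi\eps(g)\cdot x$, for $g\in\Omega^n\pis W_0$. It therefore factors through the quotient $\Lambda^{S^n}\times_\Lambda E$. Together with the projection to $E$, this gives a map of $\Pi$-algebras
$$
\Lambda^{S^n}\times_\Lambda E~\to~E\times_{\mM_{n+1}\pis W}E~,
$$
which is bijective by Proposition \ref{pmatch}. Composing $(f',f)$ with its inverse and projecting to $\Lambda^{S^n}$ gives the map $a\mapsto u(a)\cdot\sigma\eps(a)$.
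\end{proof}

Finally, we relate $\iota$ to Moore cycles. For simplicial $W$, let $\kappa:\Omega^nW_0\to\mZ_nW$ be the iterated connecting map of \S\ref{sattach}. Let $j:\mZ_nW\to\mM_{n+1}W$ be the map $z\mapsto(z,0,\dots,0)$.

\begin{lemma}\label{lmoore}
Up to a sign depending only on $n$, the composite $j\kappa$ is the inclusion of the factor of $F^n$ indexed by $\vp_{n+1}$. Hence if $W$ is acyclic, and $z\in\mZ_{n+1}\pis W\subseteq\pis\mC_{n+1}W$ satisfies $d_0z=\kappa(g)$ in $\pis\mZ_nW$, then $\omega_W(z)=\pm\eps(g)$.
\end{lemma}

\begin{proof}
By applying $\map(P,-)$, we may work with spaces. Both maps are then defined naturally for any diagram $S\mapsto W(S)$ of pointed spaces on the proper faces $S$ of $[n+1]$, with $W(\emptyset)=\ast$. Namely, $\mZ_s$ is the total fiber of the cube of subsets of $\{n+1-s,\dots,n+1\}$, and $\mC_s$ is the total fiber of the cube of those subsets which contain $n+1-s$.

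By naturality it suffices to treat the subdiagram with value $W_0$ at $\{n+1\}$ and $\ast$ elsewhere. There $\mC_s\simeq\ast$ for $s\ge1$, the maps $\kappa$ and $j$ are equivalences, and $M$ is the factor in question. So $j\kappa$ is a natural self-equivalence of the functor $\Omega^n$, and is induced by a map $S^n\to S^n$ of degree $\pm1$. For the last statement, note that the matching map takes $z$ to $j(d_0z)$.
\end{proof}

\section{The values of the operation}\label{cval}

We now show that the operation of \cite{BJT2} is a fiber of $\iota$.

\begin{mysubsection}{The operation in cubical form}\label{sop}
Let $W$ be a restricted realization of $\tau_{n+1}G$, let $U=\map(\bV_{n+2},W)$, and choose a point $\bd\in U_{n+1}$ representing $\bd_{n+2}$.

A \emph{flag} in the sense of \cite[Definition 5.8]{BJT2} is a proper subset $\vp$ of $[n+1]$. A simplex of its flag complex is a factorization of the corresponding iterated face map, marked by vertical bars. Record at each bar the set of vertices deleted so far. This identifies the flag complex with the nerve of the poset of subsets of $\vp$, that is, with the cube $I^\vp$. The boundary sphere of \cite[Corollary 5.14]{BJT2} is the union of the \emph{base}, where some coordinate $t_i$ is $0$, and the \emph{top}, where some $t_i$ is $1$.

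In these terms, the inductive procedure of \cite[\S5.18]{BJT2} chooses maps $h_\vp:I^\vp\to U_\vp$ for $|\vp|\le n$, subject to
$$
h_\emptyset=\bd,\qquad h_\vp|_{t_i=0}=d\circ h_{\vp\setminus i},\qquad h_\vp|_{t_i=1}=\ast~.
$$
For $\vp=\vp_i$ the same formulas define a map on $\partial I^{\vp_i}$, and so a class $f_i\in\pi_nU_0=[\Sigma^n\bV_{n+2},W_0]$. The operation $\llrr W\subseteq D^n(\pi_nU)$ is the set of all resulting \emph{values} $(f_0,\dots,f_{n+1})$; see \cite[Definition 5.20]{BJT2}. It \emph{vanishes} if it contains $0$.

The formula $(s,t)\mapsto ts/\max_is_i$ exhibits $I^\vp$ as the cone $(\Delta^\vp\times I)/(\Delta^\vp\times0)$, compatibly with faces. So $f_i$ is represented on the disc $\Delta^{\vp_i}\times0\,\cup\,\partial\Delta^{\vp_i}\times I$, which we orient like $\Delta^{\vp_i}$. Reversing the orientations for odd $i$ would turn $\Phi$ into the plain sum used in \cite[Definition 6.3]{BJT2}.
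\end{mysubsection}

\begin{thm}\label{tvalues}
For a restricted realization $W$ of $\tau_{n+1}G$, put
$$
b(W)~:=~\omega_W(\bd_{n+2})~\in~\Omega^n\Lambda\{\bV_{n+2}\}~=~C^{n+2}~.
$$
Then $\llrr W=\Phi^{-1}(b(W))$. In particular, $\llrr W$ is not empty, and it vanishes if and only if $b(W)=0$.
\end{thm}

\begin{proof}
Let $x\in M$ be the image of $\bd$. By the cone description of the cubes, a family $(h_\vp)$ is the same thing as a path in $M^{n-1}$ from the image of $x$ to the base point. Lift this path to $M$, starting at $x$, by retracting each $\Delta^{\vp_i}\times I$ onto $\Delta^{\vp_i}\times0\cup\partial\Delta^{\vp_i}\times I$. The lift ends in $F^n$, in the component $(f_0,\dots,f_{n+1})$. Conversely, any path in $M$ from $x$ to a point of $F^n$ projects to a family $(h_\vp)$ whose value is the component of that point.

Thus $\llrr W=\iota^{-1}[x]$. Now $[x]=\bi(b(W))$ by definition, while $\iota=\bi\Phi$ with $\bi$ injective and $\Phi$ onto, by Proposition \ref{pmatch}.
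\end{proof}

\begin{remark}
A minimal value has the form $(0,\dots,0,g)$, where $g$ is obtained from a nullhomotopy in $\mC_1W$ by applying $d_0$ (see \cite[Proposition 6.7]{BJT2}). Changing that nullhomotopy changes $g$ by an arbitrary element of $d_0[\Sigma^n\bV_{n+2},\mC_1W]=\Ker\eps$. By the theorem, then, if the operation of a realization vanishes at all, some minimal value vanishes.
\end{remark}

\begin{remark}
The difference operation of \cite[Definition 7.9]{BJT2} is obtained by applying the same construction, one dimension higher, to the quotient $aa'^{-1}\in[\bV_{n+2},\mM_{n+2}V]$ of two attaching classes. Proposition \ref{pmatch} gives $aa'^{-1}=\bi(u)$ for a unique cochain $u$, and the proof above shows that the set of values is $\Phi^{-1}(u)$. So all values have the same image as the minimal ones, and the word ``minimal'' can be dropped from Theorem B of \cite{BJT2} as well.
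\end{remark}

\section{Comparison with the Andr\'e-Quillen obstructions}\label{caq}

By Theorem \ref{tvalues}, it remains to find out which cochains occur as $b(W)$. The first lemma is a form of \cite[Propositions 4.7 and 4.14]{BJT2} for objects which need not be free.

\begin{lemma}\label{lkinv}
Let $W$ be an acyclic $(n+1)$-truncated simplicial object. Then $X=\csk_nW$ is an $(n-1)$-stage, and $\bi$ identifies $\Omega^n\Lambda$ with $\pi_{n+1}\pis X$. If $G'$ is a free simplicial resolution of $\Lambda$, and $g:\tau_{n+1}G'\to\pis W$ is a simplicial map over $\Lambda$, then $\beta_n(X)$ is represented by a cocycle $c$ with $c(a)=\omega_W(gd_0a)$ for all $a\in\mC_{n+2}G'$.
\end{lemma}

\begin{proof}
The simplicial $\Pi$-algebra $K=\pis X$ agrees with $\pis W$ through dimension $n$. We have $K_{n+1}=\pis\mM_{n+1}W$, and $\mC_kK=0$ for $k\ge n+2$. Proposition \ref{pmatch} shows that $\pi_nK=0$ and $\pi_{n+1}K=\mZ_{n+1}K=\bi(\Omega^n\Lambda)$. Now apply \S\ref{sbeta} to the composite of $g$ with $\pis W\to\tau_{n+1}K$, which is the matching map in dimension $n+1$.
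\end{proof}

The identification of $\pi_{n+1}K$ in \S\ref{sbeta} is induced by $j\kappa$. By Lemma \ref{lmoore} it agrees with $\bi$ up to a sign depending only on $n$. We use $\bi$ to fix the sign of $\beta_n$.

\begin{thm}\label{tconverse}
Let $V$ be a realization of $\tau_{n+1}G$, and let $\beta_n=\beta_n(\csk_nV)$. Then $b(V)$ is a cocycle representing $\beta_n$. The realizations of $\tau_{n+1}G$ extending $\tau_nV$ form a family $(V^u)_{u\in C^{n+1}}$, with
$$
b(V^u)~=~b(V)+\delta u~.
$$
Consequently, $\beta_n=0$ if and only if $\llrr{V^u}$ vanishes for some $u$.
\end{thm}

\begin{proof}
The first statement is Lemma \ref{lkinv} with $g$ the identity. Let $a$ be the attaching class of $V$ in dimension $n+1$. By Proposition \ref{pmatch}, the possible attaching classes are the $\bi(u)\cdot a$ with $u\in\Omega^n\Lambda\{\bV_{n+1}\}=C^{n+1}$. Let $V^u$ be the corresponding extension.

The matching maps $f,f^u:G_{n+1}\to\pis\mM_{n+1}V$ of $V$ and $V^u$ differ by a derivation, by Lemma \ref{ltorsor}. This derivation vanishes on $\mL_{n+1}G$ and equals $u$ on $\bG_{n+1}$, so it is the normalized cochain $u$. Evaluating on $\bd_{n+2}$ gives $b(V^u)=u(\bd_{n+2})+b(V)=b(V)+\delta u$. The last statement follows from Theorem \ref{tvalues}.
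\end{proof}

To pass from arbitrary stages to realizations of the given $G$, we need:

\begin{lemma}\label{llift}
Let $W$ be an acyclic $(n+1)$-truncated simplicial object, let $Y$ realize $\tau_mG$ for some $0\le m\le n$, and let $g:Y\to\tau_mW$ be a map over $\Lambda$. Then $g$ extends to a map $V\to W$, where $V$ realizes $\tau_{n+1}G$. For $m=0$, such a pair $(Y,g)$ always exists.
\end{lemma}

\begin{proof}
The last statement holds because $\pis W_0\to\Lambda$ is onto. Suppose $V$ and $g$ are defined through dimension $k-1$, where $1\le k\le n+1$. By acyclicity there is a class $c\in[\bV_k,W_k]$ with faces $(g\bd_k,0,\dots,0)$. It suffices to find an attaching class for $V$ with the same image as $c$ in $[\bV_k,\mM_kW]$, since a homotopy between the two images then extends $g$. For $k=1$ take $(\bd_1,0)$.

Let $k\ge2$. We first check that some attaching class exists. It is enough to lift $\bd_k$ to $\mZ_{k-1}V$, that is, to show that it vanishes in $\mM_{k-1}V$. For $k=2$ this is clear, as $\mM_1V=V_0\times V_0$. For $k\ge3$ we need $\omega_V(\bd_k)=0$. By naturality $\omega_V(\bd_k)=\omega_W(d_0c)$. This is zero, because $c$ lifts to $\mC_kW$, so that $d_0c$ lifts to $\mZ_{k-1}W$.

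Thus $V$ has an acyclic extension to dimension $k$, and Proposition \ref{pmatch} applies to both $\mM_kV$ and $\mM_kW$. The map $g$ induces a map between the two exact sequences, which is the identity on $\Omega^{k-1}\Lambda$. We can therefore multiply our attaching class by an element of $\bi(\Omega^{k-1}\Lambda)$ so that it has the required image.
\end{proof}

The change of attaching map in Theorem \ref{tconverse} cannot be avoided, whichever resolution is used:

\begin{prop}\label{pcounter}
Let $X=\mathbb RP^2\vee S^2\vee S^2$ and $\Lambda=\pis X$. For every CW resolution $G$ and every $n\ge1$, there is a realization of $\tau_{n+1}G$ for which $\beta_n=0$, but whose operation does not vanish.
\end{prop}

\begin{proof}
The constant simplicial object $W$ on $X$ is acyclic, with $\mZ_{n+1}\pis W=0$. Lemma \ref{llift} gives a map $V\to W$, and $b(V)=0$ by naturality. By Theorem \ref{tconverse}, it suffices to find $u\in C^{n+1}$ with $\delta u\ne0$.

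The simplicial group $\Gamma=G\{S^1\}$ is a free resolution of $\pi=\bZ/2$. Restricting derivations to $\Gamma$ gives a surjection of cochain complexes $C^*\to\Hom_\pi(I_*,\pi_{n+1}X)$. Here $I_*$ is the normalized chain complex of $\bZ\pi\otimes_{\bZ\Gamma}I\Gamma$, which is a free resolution of the augmentation ideal $I\pi$ (cf.\ \cite[II, \S5]{Q}). Since $I\pi$ has infinite projective dimension, $I_{n+2}\to I_{n+1}$ is not zero. So some homomorphism $I_{n+1}\to\bZ\pi$ has non-zero coboundary.

It remains to embed $\bZ\pi$ in $\pi_{n+1}X$. By Hilton's theorem, $\pi_{n+1}(S^2\vee S^2)$ has an element of infinite order. The universal cover of $X$ has two copies of $S^2\vee S^2$ as wedge summands, interchanged by $\pi$. So this element generates a free $\bZ\pi$-module.
\end{proof}

\begin{defn}\label{drel}
Let $1\le m\le n$, and let $Y$ realize $\tau_mG$. The \emph{operation relative to $Y$} is
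$$
\llrr Y_n~:=~\bigcup_W\,\llrr W~,
$$
where $W$ runs over all restricted realizations of $\tau_{n+1}G$ with $\tau_mW\simeq Y$. In other words, all the maps and coherent homotopies out of dimensions above $m$ may be chosen freely, and no compatibility with degeneracies is required of them.

An $(n-1)$-stage $X$ \emph{lies over} $Y$ if its Postnikov section $\csk_mX$ is weakly equivalent to $\csk_mY$, compatibly with the identifications with $\Lambda$. We let $\B_n(Y)$ be the set of classes $\beta_n(X)$ for all such $X$.
\end{defn}

For $m=1$ the realization $Y$ is unique, and every stage lies over it.

\begin{thm}\label{trel}
The cochains $b(W)$, for $W$ as in Definition \ref{drel}, are exactly the cocycles whose class lies in $\B_n(Y)$. Each of them is of the form $b(V)$ for a realization $V$ extending $Y$. Hence $\llrr Y_n=\wPh^{-1}(\B_n(Y))$.
\end{thm}

\begin{proof}
\textbf{Step I.} Let $X$ lie over $Y$. In the resolution model category we may take $\sk_mY$ cofibrant and $\csk_mX$ fibrant. Then $\sk_mY\to\csk_mY\simeq\csk_mX$ is represented by a map, which truncates to a map $Y\to\tau_mX$ over $\Lambda$. Since $\tau_{n+1}X$ is acyclic, Lemma \ref{llift} extends this to $g:V\to\tau_{n+1}X$. By Lemma \ref{lkinv}, $b(V)=\omega_X(g\bd_{n+2})$ represents $\beta_n(X)$. By Theorem \ref{tconverse}, every representative of $\beta_n(X)$ is of the form $b(V^u)$. As $m\le n$, each $V^u$ extends $Y$.

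\textbf{Step II.} For a restricted object $W$, let $W^+$ be the simplicial object obtained by adjoining degeneracies freely. Thus $W^+_k$ is the coproduct of the $W_j$ over all surjections $[k]\to[j]$. We claim that the counit $\rho:G^+\to G$ is a weak equivalence.

Coproducts of free $\Pi$-algebras are homotopy coproducts. So $G^+$ is the homotopy left Kan extension of the underlying restricted diagram of $G$, and has the same homotopy colimit. Every simplicial $\Pi$-algebra is the homotopy colimit of its terms, and such a colimit may be computed without the degeneracies, by \cite[Lemma 6.5.3.7]{L}. This proves the claim.

Hence $G^+$ is a free simplicial resolution of $\Lambda$. The unit $\eta:G\to G^+$ commutes with faces, and $\rho\eta=1$. So $\eta^*:\Der(G^+)\to\Der(G)$ is a cochain map inducing the identity of $H^*(\Lambda;\Omega^n\Lambda)$.

\textbf{Step III.} Let $W$ be a restricted realization extending $Y$. Then $\pis W^+=\tau_{n+1}G^+$, so $W^+$ is acyclic. Let $X=\csk_nW^+$, and let $c$ be the cocycle on $G^+$ given by Lemma \ref{lkinv}. By naturality for the restricted map $W\to W^+$, the restriction of $\eta^*c$ to $\bG_{n+2}$ is
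$$
\omega_{W^+}(\eta\bd_{n+2})~=~\omega_W(\bd_{n+2})~=~b(W)~.
$$
By \S\ref{scochains}, $b(W)$ is therefore a cocycle representing $\beta_n(X)$.

It remains to see that $X$ lies over $Y$. The counit gives a map $\csk_mX=\csk_mY^+\to\csk_mY$. Applying Proposition \ref{pmatch} to $\tau_{m+1}W$, we see that $Y$ has an attaching class in dimension $m+1$. So Lemma \ref{lkinv} shows that both sides are $(m-1)$-stages. The map induces the identity on $\Lambda$, and also on $\Omega^m\Lambda$ by naturality of $\bi$. Thus it is a weak equivalence.

The formula for $\llrr Y_n$ now follows from Theorem \ref{tvalues}.
\end{proof}

\section{The indeterminacy}\label{cind}

A non-empty subset of an abelian group is a coset if and only if it is closed under $(x,y,z)\mapsto x-y+z$. We construct such a ternary operation first on spaces, and then on realizations.

Fix $1\le r,s\le n$ with $r+s>n$. Let $\HH$ be the $\infty$-category of spaces, of some bounded cardinality, in which all Whitehead products vanish at all base points. For $X\in\HH$, put
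$$
TX~=~X\times_{\Po^{r-1}X}X\times_{\Po^{s-1}X}X~.
$$

\begin{lemma}\label{lmu}
There is a natural map $\mu:TX\to\Po^nX$ on $\HH$, with natural homotopies $\mu(x,y,y)\simeq x$ and $\mu(y,y,z)\simeq z$.
\end{lemma}

\begin{proof}
Let $SX$ be the pushout of $X\times_{\Po^{r-1}X}X\leftarrow X\to X\times_{\Po^{s-1}X}X$. The two identities prescribe a natural map $SX\to\Po^nX$, which we must extend along $SX\to TX$.

Over a point of the middle factor $X$, the map $SX\to TX$ is the inclusion $F\vee F'\to F\times F'$, where $F$ is $(r-1)$-connected and $F'$ is $(s-1)$-connected. This inclusion attaches cells of dimension at least $r+s\ge n+1$, and those of dimension $r+s$ are attached by Whitehead products. So for $X'\in\HH$, any map $F\vee F'\to\Po^nX'$ has a contractible space of extensions to $F\times F'$. Taking the limit over the middle factor, we find that
$$
\map(TX,\Po^nX')~\to~\map(SX,\Po^nX')
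$$
is an equivalence for all $X,X'\in\HH$. Spaces of natural transformations are ends of these mapping spaces, so the required extension exists.
\end{proof}

\begin{prop}\label{psum}
Let $W^1,W^2,W^3$ be restricted realizations of $\tau_{n+1}G$, with $\tau_rW^1\simeq\tau_rW^2$ and $\tau_sW^2\simeq\tau_sW^3$. Then there is a restricted realization $W^4$ with $\tau_rW^4\simeq\tau_rW^3$ and
$$
b(W^4)~=~b(W^1)-b(W^2)+b(W^3)~.
$$
\end{prop}

\begin{proof}
Replace $\PP$ by a small full subcategory, closed under finite coproducts, which contains all the $\bV_k$. Its mapping spaces are $H$-groups, so we may assume they lie in $\HH$. We regard an $\infty$-category as a Segal diagram of products of mapping spaces. A product-preserving functor on $\HH$ can then be applied to $\PP$, and natural transformations induce functors.

We thus obtain $\infty$-categories $\Po^j\PP$ and $T\PP$, and a functor $\mu:T\PP\to\Po^n\PP$. They are all pointed, have finite coproducts, and have homotopy category $\ho\PP$. Equivalences in $\Po^j\PP$ lift to $\PP$, so
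$$
T\PP~\simeq~\PP\times_{\Po^{r-1}\PP}\PP\times_{\Po^{s-1}\PP}\PP~.
$$

\textbf{Step I.} In $\Po^{r-1}\PP$, the equivalence $\tau_rW^1\simeq\tau_rW^2$ extends to $W^1\simeq W^2$. Indeed, suppose it has been extended through dimension $k-1\ge r$. Let $U=\Po^{r-1}\map(W^2_k,\tau_kW^2)$, which is admissible with $\lambda_{k-1}=0$. The two extensions to dimension $k$ are points of $\mM_kU$ with the same image in $\mM_k\pi_0U$. By Proposition \ref{pmatch} they lie in the same component.

The same argument applies to $W^2$ and $W^3$ in $\Po^{s-1}\PP$. So the three realizations assemble into a restricted object $\widehat W$ in $T\PP$. Through dimension $r$ the first equivalence comes from $\PP$, so $\tau_r\mu\widehat W$ is the image of $\tau_rW^3$, by the identity $\mu(y,y,z)\simeq z$.

\textbf{Step II.} We lift $\mu\widehat W$ to a restricted object $W^4$ in $\PP$, starting from $\tau_rW^3$. In dimension $k\le n+1$, this requires lifting a component along a map of the form $\mM_kU\to\mM_k\Po^nU$. This is possible because the simplices defining $\mM_k$ have dimension at most $n$, while the fibers of $U\to\Po^nU$ are $n$-connected. Nothing has changed in $\ho\PP$, so $W^4$ is a restricted realization.

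\textbf{Step III.} Put $U^i=\map(\bV_{n+2},W^i)$ and $\widehat U=\map_{T\PP}(\bV_{n+2},\widehat W)$. Each $\pi_t\widehat U$ is a product of one, two, or three copies of $\pi_tU^2$, with one copy for $t=0$ and three for $t=n$. So $\widehat U$ is admissible. By naturality for the three projections,
$$
\omega_{\widehat U}(\bd_{n+2})~=~\bigl(b(W^1),\,b(W^2),\,b(W^3)\bigr)~.
$$
The map $\mu:\widehat U\to\Po^nU^4$ is the identity on $\pi_0$. On $\pi_n$ it is a homomorphism satisfying the identities of Lemma \ref{lmu}, so it is $(x,y,z)\mapsto x-y+z$. The formula follows from the naturality of $\omega$ for $\mu$ and for $U^4\to\Po^nU^4$.
\end{proof}

\begin{thm}\label{tcoset}
Let $Y$ realize $\tau_mG$, where $m\le n<2m$. If $\llrr Y_n$ is not empty, then $\llrr Y_n$ and $\B_n(Y)$ are cosets of subgroups which depend only on $\tau_{n+1-m}Y$.
\end{thm}

\begin{proof}
Take $r=m$ and $s=n+1-m\le m$. Let $Z(Y)$ be the set of cocycles $b(W)$ with $W$ extending $Y$. Let $Y'$ be any realization of $\tau_mG$ with $\tau_sY'\simeq\tau_sY$. By Proposition \ref{psum},
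$$
Z(Y)-Z(Y)+Z(Y')~\subseteq~Z(Y')~.
$$
For $Y'=Y$ this says that $Z(Y)$ is a coset. In general it says, by symmetry, that $Z(Y)$ and $Z(Y')$ are cosets of the same subgroup whenever both are non-empty. Now apply Theorems \ref{tvalues} and \ref{trel}.
\end{proof}

\section{An application to cup products}\label{ccup}

We now take $\M$ to be pointed connected spaces, and show that the range in Theorem \ref{tcoset} is best possible for every $m$ and $n$.

\begin{mysubsection}{The resolution}
Let $m\ge1$, $n\ge2m$, and $N=n+3$. For a group $\pi$, put $R=\bQ\pi$ and $\Lambda=\pis X$, where
$$
X~=~K(\pi,1)\times K(\bQ,N)\times K(\bQ,N+m)\times K(\bQ,N+n)~.
$$
Choose a CW resolution $\Gamma$ of $\pi$ by free groups, and a CW resolution $J$ of the trivial module $\bQ$ by a free simplicial $\bZ\Gamma$-module. Place $\Gamma$ in degree $1$, and a copy of $J$ in each degree $e\in\{N,N+m,N+n\}$. These generate a free simplicial $\Pi$-algebra over $\Lambda$.

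The degrees $2\le t\le N+n$ are in the stable range for the universal covers of the corresponding wedges of spheres. So in such a degree this object is $\bigoplus_eJ\otimes\pi^S_{t-e}$. As the positive stems are finite, this is a resolution of $\Lambda\{S^t\}$. We may therefore complete it to a CW resolution $G$ by adjoining generators of degree greater than $N+n$.

Let $(Q_*,d)$ be the normalized chain complex of $R\otimes_{\bZ\Gamma}J$. Since $\bQ\Gamma\to R$ is a weak equivalence and $J$ is free, $\eps:Q_*\to\bQ$ is a free resolution over $R$ (cf.\ \cite[II, \S6]{Q}). The module $\Omega^n\Lambda$ vanishes in degree $1$ and in degrees above $N$. Hence
$$
C^*(G;\Omega^n\Lambda)=\Hom_R(Q_*,\bQ)\qquad\text{and}\qquad H^{n+2}(\Lambda;\Omega^n\Lambda)=H^{n+2}(\pi;\bQ)~.
$$
\end{mysubsection}

\begin{thm}\label{tcup}
There is a realization $Y$ of $\tau_mG$ with
$$
\B_n(Y)~=~\{\,\zeta\smile\xi~:~\xi\in H^{m+1}(\pi;\bQ),\ \zeta\in H^{n-m+1}(\pi;\bQ)\,\}~.
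$$
For $\pi=\bZ^q$ with $q$ large, neither $\B_n(Y)$ nor $\llrr Y_n$ is a coset.
\end{thm}

\begin{proof}
\textbf{Step I.} Call a chain complex over $R$ a \emph{model} if it has the form
$$
Q_{\le n+1}[N]\ \oplus\ Q_{\le n+1}[N+m]\ \oplus\ Q_{\le n+1}[N+n],\qquad D=d+x+y+z~.
$$
Here $x:Q_s\to Q_{s-m-1}$ maps the first summand to the second, $y:Q_s\to Q_{s-(n-m)-1}$ maps the second to the third, and $z:Q_{n+1}\to Q_0$ maps the first to the third. Let $F_s$ be the subcomplex formed by the three copies of $Q_{\le s}$.

The composite $yx$ vanishes on $Q_{\le n+1}$ for degree reasons. So $D^2=0$ says only that $x$ and $y$ anticommute with $d$. They then extend to all of $Q_*$, and represent classes $\xi\in H^{m+1}(\pi;\bQ)$ and $\zeta\in H^{n-m+1}(\pi;\bQ)$. Every pair $(\xi,\zeta)$ arises from a model.

Let $A$ be an $(n+1)$-truncated simplicial chain complex over $R$. Its connecting maps form a sequence $\mZ_0A\to\mZ_1A[1]\to\dotsb\to\mZ_{n+1}A[n+1]$, with cones $\mC_sA[s]$. We say that $A$ \emph{has} a given model if this sequence is equivalent to $F_0\subseteq\dotsb\subseteq F_{n+1}$. In that case $\map(R[N],A)$ is admissible, and we can compute its map $\omega_A$. For $w\in Q_{n+2}$, the chain $dw+xw$ represents the class of $dw$ in $F_{n+1}/F_n$, and
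$$
D(dw+xw)~=~zdw+yxw~\in~F_0~.
$$
By Lemma \ref{lmoore}, $\omega_A\circ d=\pm\eps(zd+yx)$. This cocycle represents $\pm\,\zeta\smile\xi$, since the Yoneda product agrees with the cup product up to sign.

\textbf{Step II.} Let $V$ be any realization of $\tau_{n+1}G$. Let $\widetilde V_k$ be the pointed cover of $V_k$ determined by $\Gamma_k\to\pi$. Let $A_k$ be its reduced rational chain complex, truncated so as to keep the homology in degrees $N,\dots,N+n$. This homology consists of three copies of $R\otimes_{\bZ\Gamma_k}J_k$. So $\mC_sA$ has free homology, namely three copies of $Q_s$, and is equivalent to it. Attaching these free modules successively shows that $A$ has a model: $d$, $x$, $y$, and $z$ are the only components of the differential allowed by the degrees.

The Hurewicz map gives a pointed map of admissible objects
$$
\map(S^N,V)~\simeq~\map(S^N,\widetilde V)~\to~\map(R[N],A)~,
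$$
which induces the identity on $\lambda_n=\bQ$. By naturality, $b(V)=\omega_A\circ d$. By Step I and Theorem \ref{trel}, every element of $\B_n(Y)$ is thus a cup product of the stated form, for any $Y$.

\textbf{Step III.} Conversely, start with a model. The complexes $C_s=\Cone(F_{s-1}\to F_s)[-s]$ form a chain complex of chain complexes, by way of the maps
$$
C_s~\twoheadrightarrow~F_{s-1}[1-s]~\hookrightarrow~C_{s-1}~.
$$
The Dold-Kan correspondence turns this into a truncated simplicial chain complex $A$ which has the given model. Each $A_k$ is concentrated in degrees $\ge2$. Let $W_k$ be the Borel construction for the action of $\pi$ on the generalized Eilenberg-Mac~Lane space of $A_k$. Then $W$ is acyclic, with augmentation induced by the evident map $W_0\to X$.

Since $n-m\ge m$, the maps $x$, $y$, and $z$ all vanish on $F_m$. So $\tau_mW$ is the same for every model. Using Lemma \ref{llift}, choose once and for all a realization $Y$ of $\tau_mG$ with a map to $\tau_mW$ over $\Lambda$. For each model, the same lemma extends this to a map $V\to W$. In degree $N$ it induces a chain map $g:Q_{\le n+1}\to Q_{\le n+1}$ over $\bQ$, which extends to $Q_*$. Then $b(V)=\omega_A\circ d\circ g$ represents $\pm\,\zeta\smile\xi$, with a sign independent of the model. So every such product lies in $\B_n(Y)$.

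\textbf{Step IV.} For $\pi=\bZ^q$, the ring $H^*(\pi;\bQ)$ is exterior. So $\B_n(Y)$ contains $0$ and generates the group $H^{n+2}(\pi;\bQ)$. If it were a coset, it would be this whole group. But it is the image of a polynomial map from a rational vector space of dimension $\binom q{m+1}+\binom q{n-m+1}$. For large $q$ this is less than $\binom q{n+2}$, so the image lies in a hypersurface, and is a proper subset.

Finally, $\llrr Y_n$ is not a coset either, since its image under the homomorphism $\wPh$ is $\B_n(Y)$.
\end{proof}

\end{document}
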